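\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\real}{\mathbb{R}}
\newcommand{\usphere}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dotvar}{\,\cdot\,}
\newcommand{\sprod}[2]{\left<#1,#2\right>}
\newcommand{\thmheader}[1]{{\upshape (#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Brunn--Minkowski inequalities for intersection integrals]{Brunn--Minkowski inequalities\\ for intersection integrals}
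\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a convex body in $\real^n$, let $1\le k\le n-1$ and let $q>0$. The intersection integral of $K$ is the integral, over all $k$-dimensional flats, of the $q$-th power of the volume of the section of $K$. Meng, Xi, Yang and Zhang have recently solved the existence part of the Minkowski problem for the first variation of this functional and have left uniqueness open.

We prove that intersection integrals satisfy the Brunn--Minkowski inequality, for every distribution of the directions of the flats, if and only if $\min\{k,n-k\}\,(q-1)^2\le q+1$. Equality holds only for homothetic bodies. It follows that in this range, which for hyperplanes is $0<q\le3$, the solution of the intersection Minkowski problem is unique up to translations. We also show that, for all $n$ and $k$, uniqueness fails when $q$ is large. Some consequences for covariograms and for Poisson processes of flats are included.
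\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\real^n$, let $1\le k\le n-1$ and let $q>0$. With each $k$-dimensional linear subspace $\xi$ we associate the number
\[
	W_q(K,\xi):=\int_{\xi^\perp}\vol_k\bigl(K\cap(\xi+x)\bigr)^q\dd x.
\]
A \emph{directional measure} is a nonzero finite Borel measure $\mu$ on the Grassmannian $G(n,k)$. The corresponding \emph{intersection integral} of $K$ is
\[
	W_q^\mu(K):=\int_{G(n,k)}W_q(K,\xi)\dd\mu(\xi).
\]
When $\mu$ is the rotation invariant probability measure we write $W_{k,q}$ for $W_q^\mu$. All these functionals are translation invariant and homogeneous of degree
\[
	N:=n-k+kq>1.
\]
The functional $W_{k,1}$ is the volume, and $W_{k,q}$ tends to a multiple of the $k$-th quermassintegral as $q\to0$. For $k=1$ one obtains the chord integrals of integral geometry. For integer $q$ the numbers $W_q^\mu(K)$ are the cumulants of the total $k$-volume, inside $K$, of a stationary Poisson process of $k$-flats. See Schneider and Weil~\cite{SW} and Zhang~\cite{Zhang} for background.

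Meng, Xi, Yang and Zhang~\cite{MXYZ} have shown that the first variation of $W_{k,q}$ at $K$ is a measure $F_{k,q}(K,\dotvar)$ on the unit sphere, the \emph{intersection measure} of $K$. (Section~\ref{sect background} contains the definition.) For $q=1$ it is the surface area measure, and for $k=1$ it is the chord measure of Lutwak, Xi, Yang and Zhang~\cite{LXYZ}. It is proved in~\cite{MXYZ} that a nonzero finite Borel measure is of the form $F_{k,q}(K,\dotvar)$ if and only if it has barycenter at the origin and is not concentrated on a closed hemisphere. Uniqueness is proposed there for further study.
\smallskip

\textbf{The uniqueness problem for intersection measures.} \emph{Does $F_{k,q}(K,\dotvar)$ determine the convex body $K$, among all convex bodies, up to translations?}
\smallskip

As in the classical case, this problem is tied to the inequality
\begin{equation}\label{BM}
	W_q^\mu(K+L)^{1/N}\ge W_q^\mu(K)^{1/N}+W_q^\mu(L)^{1/N}.
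\end{equation}
For $q=1$ this is the Brunn--Minkowski inequality. For the invariant measure and $q\to0$ it becomes the Brunn--Minkowski inequality for quermassintegrals, a consequence of the Aleksandrov--Fenchel inequality~\cite[Chapter~7]{Schneider}.

The case $k=1$ of the problem was raised in~\cite{LXYZ} (see also Huang, Yang and Zhang~\cite{HYZ}) and has seen much recent progress. Brunn--Minkowski inequalities for chord integrals have been obtained by Li, Wan and Zhang~\cite{LWZ} and by Liu, Lu and Sun~\cite{LLS}. The latter paper proves the inequality, its equality condition and the corresponding uniqueness for $0<q<1$ and for $n+1<q\le n+3+\eta_n$, with some $\eta_n>0$. Since $W_{k,2}$ is a multiple of $W_{1,k+1}$ (see~\cite{Zhang}), the case $q=2$ is also a question about chord integrals. We claim nothing new for $k=1$. For $k\ge2$ and $q\notin\{1,2\}$ we know of no earlier result on the inequality or on uniqueness.

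Our main result finds, for all $n$ and $k$, the exact set of exponents for which \eqref{BM} holds regardless of $\mu$. Throughout the paper we put
\[
	m:=\min\{k,n-k\}.
\]

\begin{theorem}\label{thm BM}
	Let $1\le k\le n-1$ and $q>0$.
	\begin{enumerate}[(I)]
		\item If
		\begin{equation}\label{range}
			m\,(q-1)^2\le q+1,
		\end{equation}
		then \eqref{BM} holds for every directional measure $\mu$ on $G(n,k)$ and all convex bodies $K,L$ in $\real^n$. Equality holds if and only if $K$ and $L$ are homothetic.
		\item If \eqref{range} does not hold, then \eqref{BM} fails for a measure $\mu$ with two atoms and for two boxes $K$ and $L$.
	\end{enumerate}
\end{theorem}

Condition~\eqref{range} says that $q$ lies between the two numbers
\[
	q_\pm(m):=\frac{2m+1\pm\sqrt{8m+1}}{2m}.
\]
For hyperplanes, in every dimension, the range is $0<q\le3$. For $m=2$ it is $(5-\sqrt{17})/4\le q\le(5+\sqrt{17})/4$, and for $m=3$ it is $1/3\le q\le2$. It always contains $q=1$ in its interior.

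\begin{theorem}\label{thm uniqueness}
	Let $1\le k\le n-1$ and let $q>0$ satisfy \eqref{range}. Then every convex body $K$ in $\real^n$ is determined by $F_{k,q}(K,\dotvar)$, up to translations, within the class of all convex bodies.
\end{theorem}

No smoothness or symmetry is assumed. Some restriction on $q$ is needed, as the next result shows.

\begin{theorem}\label{thm nonuniqueness}
	Let $1\le k\le n-1$. For every sufficiently large $q$ the functional $W_{k,q}$ does not satisfy \eqref{BM}, and there are two different $o$-symmetric boxes $K,L$ in $\real^n$ with $F_{k,q}(K,\dotvar)=F_{k,q}(L,\dotvar)$.
\end{theorem}

We stress what is not proved here. Condition~\eqref{range} is sharp for the class of all directional measures, but it need not be sharp for the invariant measure alone, and for $k=1$ it is not, by~\cite{LLS}. Thus Theorems~\ref{thm uniqueness} and~\ref{thm nonuniqueness} leave the uniqueness problem undecided for a bounded set of exponents.

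One step of our proof resembles an idea of Averkov and Bianchi~\cite{AB}. In the covariogram $x\mapsto\vol(K\cap(K+x))$ they replace the volume by a monotone, translation invariant valuation $\phi$. They observe that the new function inherits concavity from $\phi$, because a Minkowski combination of intersections is contained in the corresponding intersection \cite[proof of Theorem~3.1]{AB}. We use a similar inclusion with a linear subspace in place of the second copy of $K$ and with a functional $\phi$ that is not additive. It reduces \eqref{BM}, for a measure with two atoms, to the case in which the two subspaces span $\real^n$.

That case rests on a new inequality for the two marginals of a log-concave function, Theorem~\ref{thm marginals}. Its proof uses monotone transportation one variable at a time, following Henstock and Macbeath~\cite{HM} and Knothe~\cite{Knothe}. What is transported is not the function but its power of exponent $(q+1)/2$, and this choice produces the sharp range. The passage from two atoms to an arbitrary measure is a simple instance of the extreme point argument that underlies localization; compare Fradelizi and Gu\'edon~\cite{FG}.

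Theorem~\ref{thm BM} also has consequences in the two settings considered in~\cite{AB}, covariograms and stochastic geometry. We state one of them here.

\begin{theorem}\label{thm random}
	For a stationary Poisson process of $k$-flats in $\real^n$ and a convex body $K$, let $S_K$ be the total $k$-volume of the intersections of the flats with $K$. The inequality
	\[
		(\operatorname{Var}S_{K+L})^{1/(n+k)}\ge(\operatorname{Var}S_K)^{1/(n+k)}+(\operatorname{Var}S_L)^{1/(n+k)}
	\]
	holds for all such processes and all convex bodies $K,L$ if and only if $m\le3$.
\end{theorem}

The paper is organized as follows. Section~\ref{sect background} fixes the notation and states the results that we quote. Section~\ref{sect covariograms} treats covariograms with respect to a subspace. The inequality for marginals is proved in Section~\ref{sect marginals}. Section~\ref{sect retrieval} has four subsections: the first three lead to Theorem~\ref{thm BM}~(I) and Theorem~\ref{thm uniqueness}, and the last one contains the counterexamples. Section~\ref{sect random} deals with covariograms and random flats, and Section~\ref{sect open} lists some open questions.

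\section{Notations and background material}\label{sect background}

\subsection{Convex geometry}

We write $o$ for the origin, $\sprod{\dotvar}{\dotvar}$ for the scalar product, $e_1,\dots,e_n$ for the standard basis and $\usphere^{n-1}$ for the unit sphere of $\real^n$. The symbols $\intr$, $\bd$ and $\vol_j$ stand for interior, boundary and $j$-dimensional volume, and $\vol=\vol_n$. If $F$ is a Euclidean space, $\cK_0(F)$ is the family of its \emph{convex bodies}, that is, of its compact convex subsets with nonempty interior. We put $\cK_0^n:=\cK_0(\real^n)$. The orthogonal projection of $K$ on a subspace $F$ is $K|F$, the support function of $K$ is $h_K$, and $DK:=K+(-K)$.

We use the Brunn--Minkowski inequality in the following form \cite[Section~7.1]{Schneider}. For $K,L\in\cK_0^n$ one has
\begin{equation}\label{classical BM}
	\vol\Bigl(\frac{K+L}{2}\Bigr)\ge\sqrt{\vol(K)\vol(L)},
\end{equation}
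with equality if and only if $L$ is a translate of $K$.

\subsection{Log-concave functions}

For $j\ge1$, let $\cL^j$ be the family of the bounded log-concave functions $f:\real^j\to[0,\infty)$ for which $\{f>0\}$ is nonempty, bounded and open. Such a function is continuous on $\{f>0\}$. By $\cL^0$ we mean the set of positive numbers.

Positive powers of functions in $\cL^j$ are in $\cL^j$. If $f\in\cL^j$ is integrated with respect to one variable, the result is in $\cL^{j-1}$ by Pr\'ekopa's theorem, and it is positive exactly on the projection of $\{f>0\}$. For this theorem and for the next inequality see Gardner~\cite{Gardner}. The equality condition is due to Dubuc~\cite{Dubuc}.

\begin{theorem}\thmheader{Pr\'ekopa--Leindler inequality.}\label{thm PL}
	Let $f_0,f_1,f$ be nonnegative integrable functions on $\real^j$ with positive integrals, such that
	\begin{equation}\label{PL hypothesis}
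		f\Bigl(\frac{p_0+p_1}{2}\Bigr)\ge\sqrt{f_0(p_0)f_1(p_1)}\qquad\forall\,p_0,p_1\in\real^j.
	\end{equation}
	Then $\int f\ge(\int f_0\int f_1)^{1/2}$. If equality holds, there are $b\in\real^j$ and $\lambda>0$ such that $f_1(p+b)=\lambda f_0(p)$ and $f(p+b/2)=\sqrt\lambda\,f_0(p)$ for almost all $p$.
\end{theorem}

\subsection{Intersection measures}

Let $\nu_K$ be the Gauss map of $K\in\cK_0^n$ and let $\dd\xi$ refer to the invariant probability measure on $G(n,k)$. For a Borel set $\eta\subset\usphere^{n-1}$ one defines
\begin{equation}\label{def F}
	F_{k,q}(K,\eta):=q\int_{\nu_K^{-1}(\eta)}\int_{G(n,k)}\vol_k\bigl(K\cap(\xi+y)\bigr)^{q-1}\dd\xi\dd\cH^{n-1}(y).
\end{equation}
As a function of $K$, this measure is translation invariant and homogeneous of degree $N-1$.

\begin{theorem}\thmheader{Variational formula \cite[Theorem~1.1]{MXYZ}.}\label{thm variation}
	Let $q>0$ and $K,L\in\cK_0^n$. For small $|t|$ let $K_t$ be the set of all $x$ with $\sprod{x}{v}\le h_K(v)+th_L(v)$ for every $v\in\usphere^{n-1}$, so that $K_t=K+tL$ when $t\ge0$. Then
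	\begin{align}
		\frac{\mathrm d}{\mathrm dt}W_{k,q}(K_t)\Big|_{t=0}&=\int_{\usphere^{n-1}}h_L\dd F_{k,q}(K,\dotvar),\label{variation}\\
		N\,W_{k,q}(K)&=\int_{\usphere^{n-1}}h_K\dd F_{k,q}(K,\dotvar).\label{euler}
	\end{align}
\end{theorem}

We need Theorem~\ref{thm variation} only for the statements about $F_{k,q}$. The proof of Theorem~\ref{thm BM} does not use it.

\section{Covariograms with respect to a subspace}\label{sect covariograms}

Let $F$ be a Euclidean space of positive dimension. We call a functional $\phi:\cK_0(F)\to(0,\infty)$ \emph{admissible} if it has the following two properties.
\begin{enumerate}[(a)]
	\item It is translation invariant, homogeneous of some positive degree, and strictly increasing with respect to inclusion.
	\item For all $K,L\in\cK_0(F)$ one has
	\begin{equation}\label{admissible}
		\phi\Bigl(\frac{K+L}2\Bigr)\ge\sqrt{\phi(K)\phi(L)},
	\end{equation}
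	with equality only if $L$ is a translate of $K$.
\end{enumerate}
By~\eqref{classical BM}, every positive power of the volume is admissible. Property (a) implies that $\phi$ is continuous in the Hausdorff metric. Indeed, if $o\in\intr K$ and $\eps\in(0,1)$, then every body close enough to $K$ lies between $(1-\eps)K$ and $(1+\eps)K$.

\begin{lemma}\label{lem admissible BM}
	Let $\phi$ be admissible and homogeneous of degree $\alpha$. Then
	\[
		\phi(K+L)^{1/\alpha}\ge\phi(K)^{1/\alpha}+\phi(L)^{1/\alpha}
	\]
	for all $K,L\in\cK_0(F)$, with equality if and only if $K$ and $L$ are homothetic.
\end{lemma}

\begin{proof}
	For homothetic bodies equality is clear. Otherwise put $a:=\phi(K)^{1/\alpha}$ and $b:=\phi(L)^{1/\alpha}$, and consider
	\[
		\psi(t):=\log\phi\bigl((1-t)a^{-1}K+t\,b^{-1}L\bigr),\qquad 0\le t\le1.
	\]
	This function is continuous and, by~\eqref{admissible}, midpoint concave. Hence it is concave. We have $\psi(0)=\psi(1)=0$, and $\psi(1/2)>0$ because $b^{-1}L$ is not a translate of $a^{-1}K$. Thus $\psi>0$ on $(0,1)$. For $t=b/(a+b)$ this reads $\phi(K+L)>(a+b)^\alpha$.
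\end{proof}

Let now $F$ be a subspace of $\real^n$ with $1\le\dim F\le n-1$, and let $\phi$ be admissible on $F$. For $K\in\cK_0^n$ and $z\in F^\perp$ put $K_z:=(K-z)\cap F$. If $z$ is in the interior of $K|F^\perp$, relative to $F^\perp$, then $K_z\in\cK_0(F)$ and we let $g_K^F(z):=\phi(K_z)$. For all other $z\in F^\perp$ we let $g_K^F(z):=0$. This is the $\phi$-covariogram of~\cite{AB}, with $F$ in place of the second copy of $K$. It is bounded, and it is continuous on the set where it is positive.

\begin{proposition}\label{prop covariogram}
	If $\phi$ is admissible on $F$, then
	\[
		\widetilde\phi(K):=\int_{F^\perp}g_K^F(z)\dd z
	\]
	is admissible on $\real^n$.
\end{proposition}

\begin{proof}
	Translation invariance, homogeneity and monotonicity are clear. If $K$ is a proper subset of $K'\in\cK_0^n$, then $K'\setminus K$ contains an open ball, and $g_K^F<g_{K'}^F$ on the projection of this ball. This gives (a).

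	Let $K,L\in\cK_0^n$ and $M:=(K+L)/2$. For all $z_0,z_1\in F^\perp$ we have
	\begin{equation}\label{inclusion}
		\tfrac12\bigl(K_{z_0}+L_{z_1}\bigr)\subset M_{(z_0+z_1)/2}.
	\end{equation}
	Hence, if $g_K^F(z_0)$ and $g_L^F(z_1)$ are positive,
	\begin{equation}\label{chain}
		g_M^F\Bigl(\frac{z_0+z_1}2\Bigr)\ge\phi\Bigl(\frac{K_{z_0}+L_{z_1}}2\Bigr)\ge\sqrt{g_K^F(z_0)\,g_L^F(z_1)}.
	\end{equation}
	Theorem~\ref{thm PL} now yields \eqref{admissible} for $\widetilde\phi$.

	Assume that equality holds. By Theorem~\ref{thm PL} there is $b\in F^\perp$ such that, for almost all $z$, the three numbers $g_K^F(z)$, $g_L^F(z+b)$, $g_M^F(z+b/2)$ either all vanish, or are all positive and give equality throughout~\eqref{chain} with $z_0=z$, $z_1=z+b$. In the second case $L_{z+b}$ is a translate of $K_z$, by (b), and equality holds in~\eqref{inclusion}, by (a). So $K_z$, $L_{z+b}$ and $M_{z+b/2}$ have the same volume. Integration over $z$ gives $\vol(K)=\vol(L)=\vol(M)$. By the equality condition in~\eqref{classical BM}, $L$ is a translate of $K$.
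\end{proof}

Taking $F=\xi$ and $\phi=\vol_k^q$ we obtain that
\begin{equation}\label{one subspace}
	W_q(\dotvar,\xi)\ \text{is admissible for every $\xi\in G(n,k)$ and every $q>0$.}
\end{equation}
In particular $W_q(K,\xi)$ is continuous in $K$. It is continuous in $\xi$ as well, because $W_q(K,\rho\xi)=W_q(\rho^{-1}K,\xi)$ for each rotation $\rho$. So $W_q^\mu$ is well defined, and it has property (a). The difficulty is that \eqref{admissible} is not preserved under sums of functionals.

\section{An inequality for the marginals of a log-concave function}\label{sect marginals}

Let $d\ge1$. We write the points of $\real^{2d}$ as $(x,y)$ with $x,y\in\real^d$, and for $f\in\cL^{2d}$ we define
\[
	E(f):=\int_{\real^d}\Bigl(\int_{\real^d}f(x,y)\dd y\Bigr)^q\dd x.
\]

\begin{theorem}\label{thm marginals}
	Let $q>0$, $q\ne1$ and $d(q-1)^2\le q+1$. Let $f_0,f_1,f\in\cL^{2d}$ satisfy \eqref{PL hypothesis}, and put
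	\[
		r:=\frac{q+1}2,\qquad \lambda:=\left(\frac{\int f_1^r}{\int f_0^r}\right)^{q/(2r)}.
	\]
	Then
	\begin{equation}\label{marginal inequality}
		E(f)\ge\frac12\Bigl(\lambda E(f_0)+\lambda^{-1}E(f_1)\Bigr).
	\end{equation}
	If equality holds, then $E(f)=\sqrt{E(f_0)E(f_1)}$.
\end{theorem}

The right hand side of~\eqref{marginal inequality} is linear in $E$, and $\lambda$ does not change when $x$ and $y$ are exchanged. This will allow us to add the inequalities for the two marginals.

The proof needs some notation and two lemmas. Let
\[
	\sigma:=\frac{|q-1|}{q+1}\in(0,1).
\]
The choice of $r$ and the assumption on $q$ give
\begin{equation}\label{parameters}
	\Bigl|1-\frac1r\Bigr|=\Bigl|1-\frac qr\Bigr|=\sigma,\qquad d(q+1)\sigma^2\le1.
\end{equation}
For $P>0$ and $s\in\real$ define
\[
	\Gamma_P(s):=\Bigl(\cosh\frac{s}{P\sigma}\Bigr)^P.
\]
We also put $\Gamma_0(0):=1$ and $\Gamma_0(s):=+\infty$ for $s\ne0$.

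\begin{lemma}\label{lem Gamma}
	The following assertions hold for all $s,t,s_0\in\real$.
	\begin{enumerate}[(I)]
		\item $\Gamma_P(s)^q=\Gamma_{qP}(qs)$ for $P>0$.
		\item $\Gamma_P(s)\,\Gamma_1(t)\ge\Gamma_{P+1}(s+t)$ for $P\ge0$.
		\item If $P\ge1$ and $P\sigma^2\le1$, then
		\[
			\Gamma_P(s)\ge\Gamma_P(s_0)\cosh(s-s_0)+\Gamma_P'(s_0)\sinh(s-s_0).
		\]
		\item If $P>1$, $P\sigma^2\le1$ and $s\ne0$, then $\Gamma_P(s)>\cosh s$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Assertion (I) is immediate. Assertion (II) is trivial for $P=0$. For $P>0$ it is the convexity of $\log\cosh$, applied to the points $s/(P\sigma)$ and $t/\sigma$ with weights $P/(P+1)$ and $1/(P+1)$.

	Differentiating twice we find
	\[
		\Gamma_P''(s)=\frac{\Gamma_P(s)}{P\sigma^2}\Bigl(1+(P-1)\tanh^2\frac{s}{P\sigma}\Bigr).
	\]
	So $\Gamma_P''\ge\Gamma_P$ under the assumptions of (III). The difference between the two sides of the inequality in (III) equals
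	\[
		\int_{s_0}^s\sinh(s-t)\bigl(\Gamma_P''(t)-\Gamma_P(t)\bigr)\dd t,
	\]
	which is nonnegative for either order of $s$ and $s_0$. If $P>1$, then $\Gamma_P''(t)>\Gamma_P(t)$ for $t\ne0$, and the choice $s_0=0$ gives (IV).
\end{proof}

Let $j\ge0$ and let $u,u_0,u_1,w_0,w_1\in\cL^j$ be such that $\{u_i>0\}=\{w_i>0\}$ for $i=0,1$. Given $P\ge0$ and $\gamma>0$, we say that these five functions have \emph{property} $(P,\gamma)$ if
\begin{equation}\label{property}
	u\Bigl(\frac{p_0+p_1}2\Bigr)\ge\sqrt{u_0(p_0)u_1(p_1)}\;
	\Gamma_P\left(\frac12\log\frac{u_1(p_1)}{u_0(p_0)}-\frac\gamma2\log\frac{w_1(p_1)}{w_0(p_0)}\right)
\end{equation}
whenever $u_0(p_0)>0$ and $u_1(p_1)>0$. For $j=0$ this is an inequality between five positive numbers.

\begin{lemma}\thmheader{Integration of one variable.}\label{lem step}
	Let $j\ge1$, $P\ge0$, $(P+1)\sigma^2\le1$ and $|1-\gamma|=\sigma$. If $u,u_0,u_1,w_0,w_1\in\cL^j$ have property $(P,\gamma)$, then their integrals with respect to the last variable have property $(P+1,\gamma)$.
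\end{lemma}

\begin{proof}
	We fix the first $j-1$ coordinates of $p_0$ and of $p_1$, and so it suffices to consider $j=1$. Let $I_i$ be the open interval $\{u_i>0\}$ and put
	\[
		U_i:=\int u_i,\qquad\kappa:=\frac\gamma2\log\frac{\int w_1}{\int w_0},\qquad s_0:=\frac12\log\frac{U_1}{U_0}-\kappa.
	\]
	We have to show that $\int u\ge\sqrt{U_0U_1}\,\Gamma_{P+1}(s_0)$.

	Since $w_i$ is positive and continuous on $I_i$, there is an increasing bijection $T:I_0\to I_1$ of class $C^1$ with
	\begin{equation}\label{transport}
		\frac{w_1(T(x))\,T'(x)}{\int w_1}=\frac{w_0(x)}{\int w_0}\qquad\forall\,x\in I_0.
	\end{equation}
	On $I_0$ we define the functions
	\[
		\alpha:=\frac12\log T',\qquad v:=(u_1\circ T)\,T',\qquad s:=\frac12\log\frac{v}{u_0}-\kappa.
	\]
	Note that $\int_{I_0}v=U_1$. By~\eqref{transport}, for $p_0=x$ and $p_1=T(x)$ the argument of $\Gamma_P$ in~\eqref{property} is
	\[
		\Bigl(\frac12\log\frac{v}{u_0}-\alpha\Bigr)-(\kappa-\gamma\alpha)=s-(1-\gamma)\alpha.
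	\]
	Moreover, as $|1-\gamma|=\sigma$,
	\[
		\frac{1+T'}2=\sqrt{T'}\cosh\alpha=\sqrt{T'}\;\Gamma_1\bigl((1-\gamma)\alpha\bigr).
	\]
	The map $x\mapsto(x+T(x))/2$ is increasing. Changing variables, and then using~\eqref{property} and Lemma~\ref{lem Gamma}~(II), we get
	\begin{align}
		\int u&\ge\int_{I_0}u\Bigl(\frac{x+T(x)}2\Bigr)\frac{1+T'(x)}2\dd x\nonumber\\
		&\ge\int_{I_0}\sqrt{u_0v}\;\Gamma_P\bigl(s-(1-\gamma)\alpha\bigr)\,\Gamma_1\bigl((1-\gamma)\alpha\bigr)\dd x\nonumber\\
		&\ge\int_{I_0}\sqrt{u_0v}\;\Gamma_{P+1}(s)\dd x.\label{after transport}
	\end{align}
	Now
	\[
		\sqrt{u_0v}\;e^{s-s_0}=v\sqrt{U_0/U_1}\qquad\text{and}\qquad\sqrt{u_0v}\;e^{s_0-s}=u_0\sqrt{U_1/U_0},
	\]
	and both functions have integral $\sqrt{U_0U_1}$ over $I_0$. Therefore
	\[
		\int_{I_0}\sqrt{u_0v}\,\cosh(s-s_0)\dd x=\sqrt{U_0U_1},\qquad\int_{I_0}\sqrt{u_0v}\,\sinh(s-s_0)\dd x=0.
	\]
	By Lemma~\ref{lem Gamma}~(III), with $P+1$ in place of $P$, the integral in~\eqref{after transport} is at least $\sqrt{U_0U_1}\,\Gamma_{P+1}(s_0)$.
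\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm marginals}]
	The functions $f,f_0,f_1,f_0^r,f_1^r$ have property $(0,1/r)$. Indeed, for them the argument of $\Gamma_0$ in~\eqref{property} vanishes, and \eqref{property} reduces to~\eqref{PL hypothesis}.

	We integrate the $d$ coordinates of $y$ one after the other. By~\eqref{parameters}, Lemma~\ref{lem step} applies at each step. Hence the functions
	\[
		A:=\int f(\dotvar,y)\dd y,\qquad A_i:=\int f_i(\dotvar,y)\dd y,\qquad B_i:=\int f_i(\dotvar,y)^r\dd y,
	\]
	taken in the order $A,A_0,A_1,B_0,B_1$, have property $(d,1/r)$. We raise this inequality to the power $q$. By Lemma~\ref{lem Gamma}~(I), the functions $A^q,A_0^q,A_1^q,B_0,B_1$ have property $(qd,q/r)$.

	Next we integrate the $d$ coordinates of $x$. Lemma~\ref{lem step} applies again, by~\eqref{parameters}, because $P+1$ never exceeds $d(q+1)$. We arrive at
	\[
		E(f)\ge\sqrt{E(f_0)E(f_1)}\;\Gamma_{d(q+1)}(\chi),\qquad\text{where}\quad\chi:=\frac12\log\frac{E(f_1)}{E(f_0)}-\log\lambda.
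	\]
	The right hand side of~\eqref{marginal inequality} equals $\sqrt{E(f_0)E(f_1)}\cosh\chi$. Since $d(q+1)>1$, Lemma~\ref{lem Gamma}~(IV) shows that \eqref{marginal inequality} holds and that it is strict unless $\chi=0$. This proves both assertions.
\end{proof}

\section{Brunn--Minkowski inequalities and retrieval results}\label{sect retrieval}

The proof of Theorem~\ref{thm BM}~(I) has two steps. In the first we treat a measure with two atoms $\xi_1,\xi_2$. Proposition~\ref{prop covariogram} removes the directions orthogonal to $\xi_1+\xi_2$, and integration along $\xi_1\cap\xi_2$ leads to the situation of Theorem~\ref{thm marginals}, with $d\le m$. In the second step we write an arbitrary measure as a mixture of measures with at most two atoms, all of which assign the same ratio to $K$ and $L$. Theorem~\ref{thm uniqueness} then follows by Minkowski's classical argument.

\subsection{Measures with two atoms}

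\begin{proposition}\label{prop two}
	Assume \eqref{range}. For all $\xi_1,\xi_2\in G(n,k)$ and $a_1,a_2>0$ the functional
	\[
		\phi:=a_1W_q(\dotvar,\xi_1)+a_2W_q(\dotvar,\xi_2)
	\]
	is admissible.
\end{proposition}

\begin{proof}
	If $\xi_1=\xi_2$ this is~\eqref{one subspace}, and if $q=1$ then $\phi$ is a multiple of the volume. So let $\xi_1\ne\xi_2$ and $q\ne1$. Put $F:=\xi_1+\xi_2$ and $d:=\dim F-k\ge1$. Then $\dim(\xi_1\cap\xi_2)=k-d$. Since $k-d\ge0$ and $k+d\le n$, we have $d\le m$, and hence $d(q-1)^2\le q+1$.

	Assume first that $F=\real^n$. Property (a) is clear. Choose linear coordinates $(x,y,v)\in\real^d\times\real^d\times\real^{k-d}$ in which $\xi_1=\{x=o\}$ and $\xi_2=\{y=o\}$. This change of coordinates multiplies each $W_q(\dotvar,\xi_i)$ by a positive constant, which we absorb into $a_i$. For $K\in\cK_0^n$ define
	\[
		f_K(x,y):=\vol_{k-d}\{v:(x,y,v)\in K\}
	\]
	on the interior of the projection of $K$ on $\real^{2d}$, and $f_K:=0$ elsewhere. If $k=d$, this is the characteristic function of $\intr K$. By Brunn's theorem $f_K\in\cL^{2d}$. With $f^*(x,y):=f(y,x)$ we have
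	\[
		W_q(K,\xi_1)=E(f_K),\qquad W_q(K,\xi_2)=E(f_K^*).
	\]
	Let $K,L\in\cK_0^n$ and $M:=(K+L)/2$. The inclusion~\eqref{inclusion} for the subspace $\xi_1\cap\xi_2$, together with~\eqref{classical BM}, shows that $f_0=f_K$, $f_1=f_L$ and $f=f_M$ satisfy~\eqref{PL hypothesis}. So do $f_K^*$, $f_L^*$ and $f_M^*$, and the number $\lambda$ of Theorem~\ref{thm marginals} is the same for the two triples. Hence
	\begin{equation}\label{both}
		W_q(M,\xi_i)\ge\frac12\Bigl(\lambda W_q(K,\xi_i)+\lambda^{-1}W_q(L,\xi_i)\Bigr),\qquad i=1,2.
	\end{equation}
	Multiplying by $a_i$ and adding, we obtain
	\[
		\phi(M)\ge\frac12\bigl(\lambda\phi(K)+\lambda^{-1}\phi(L)\bigr)\ge\sqrt{\phi(K)\phi(L)}.
	\]
	If $\phi(M)=\sqrt{\phi(K)\phi(L)}$, then equality holds in~\eqref{both}. Theorem~\ref{thm marginals} then gives $W_q(M,\xi_1)^2=W_q(K,\xi_1)W_q(L,\xi_1)$, and $L$ is a translate of $K$ by~\eqref{one subspace}.

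	Assume now that $F\ne\real^n$. Let $\phi_F$ be defined like $\phi$, but with $F$ as the ambient space. The argument above shows that $\phi_F$ is admissible on $F$. Since $\xi_i^\perp$ is the orthogonal sum of $F\cap\xi_i^\perp$ and $F^\perp$, Fubini's theorem gives $\phi=\widetilde{\phi_F}$. The assertion follows from Proposition~\ref{prop covariogram}.
\end{proof}

\subsection{Arbitrary directional measures (Theorem~\ref{thm BM}~(I))}

\begin{proof}[Proof of Theorem~\ref{thm BM}~(I)]
	By Lemma~\ref{lem admissible BM} it suffices to show that $W_q^\mu$ is admissible. Let $K,L\in\cK_0^n$ not be translates of each other. Put $M:=(K+L)/2$, $\alpha:=W_q^\mu(K)$ and $\beta:=W_q^\mu(L)$, and define on $G(n,k)$ the continuous functions
	\begin{align*}
		\Delta(\xi)&:=\frac{W_q(K,\xi)}{\alpha}-\frac{W_q(L,\xi)}{\beta},\\
		H(\xi)&:=\frac{W_q(M,\xi)}{\sqrt{\alpha\beta}}-\frac12\Bigl(\frac{W_q(K,\xi)}{\alpha}+\frac{W_q(L,\xi)}{\beta}\Bigr).
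	\end{align*}
	Then $\int\Delta\dd\mu=0$, and the required inequality $W_q^\mu(M)>\sqrt{\alpha\beta}$ is equivalent to $\int H\dd\mu>0$.

	We claim that, for $\xi_1,\xi_2\in G(n,k)$ and $a_1,a_2>0$,
	\begin{equation}\label{pairing}
		a_1\Delta(\xi_1)+a_2\Delta(\xi_2)=0\quad\Longrightarrow\quad a_1H(\xi_1)+a_2H(\xi_2)>0.
	\end{equation}
	Let $\phi$ be as in Proposition~\ref{prop two}. The assumption in~\eqref{pairing} says that $\phi(K)/\alpha$ and $\phi(L)/\beta$ have a common value $c$. The proposition gives $\phi(M)>c\sqrt{\alpha\beta}$, and this is the conclusion of~\eqref{pairing}.

	Let $G_+$, $G_0$ and $G_-$ be the sets on which $\Delta$ is positive, zero and negative, and let
	\[
		c_0:=\int_{G_+}\Delta\dd\mu=\int_{G_-}|\Delta|\dd\mu.
	\]
	By~\eqref{pairing} with $\xi_1=\xi_2$, we have $H>0$ on $G_0$. If $c_0=0$, then $\mu$ is concentrated on $G_0$ and we are done. Let $c_0>0$. For $\xi_1\in G_+$ and $\xi_2\in G_-$, \eqref{pairing} yields
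	\[
		|\Delta(\xi_2)|\,H(\xi_1)+\Delta(\xi_1)\,H(\xi_2)>0.
	\]
	Integrating over $G_+\times G_-$ with respect to $\mu\times\mu$ we get $c_0\int_{G_+\cup G_-}H\dd\mu>0$. Hence $\int H\dd\mu>0$.
\end{proof}

\subsection{Determination from the intersection measure (Theorem~\ref{thm uniqueness})}

\begin{proposition}\thmheader{Minkowski inequality.}\label{prop Minkowski}
	Assume \eqref{range} and let $K,L\in\cK_0^n$. Then
	\[
		\frac1N\int_{\usphere^{n-1}}h_L\dd F_{k,q}(K,\dotvar)\ge W_{k,q}(K)^{(N-1)/N}\,W_{k,q}(L)^{1/N},
	\]
	and the inequality is strict unless $K$ and $L$ are homothetic.
\end{proposition}

\begin{proof}
	By Theorem~\ref{thm BM}~(I), the function
	\[
		\psi(t):=W_{k,q}(K+tL)^{1/N}-W_{k,q}(K)^{1/N}-t\,W_{k,q}(L)^{1/N}
	\]
	is concave on $[0,1]$, and $\psi(1)\ge0=\psi(0)$, with strict inequality unless $K$ and $L$ are homothetic. The right derivative of $\psi$ at $0$ is at least $\psi(1)$. Computing this derivative by~\eqref{variation} we obtain the assertion.
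\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm uniqueness}]
	Let $F_{k,q}(K,\dotvar)=F_{k,q}(L,\dotvar)$. By~\eqref{euler}, the left hand side of the inequality in Proposition~\ref{prop Minkowski} equals $W_{k,q}(L)$. Since $N>1$, it follows that $W_{k,q}(L)\ge W_{k,q}(K)$. By symmetry the two values are equal. So equality holds in Proposition~\ref{prop Minkowski}, and $K$ and $L$ are homothetic. The ratio of the homothety is $1$, because $W_{k,q}(K)=W_{k,q}(L)$.
\end{proof}

\begin{remark}
	The intersection measure of a ball is rotation invariant. Proposition~\ref{prop Minkowski}, with a ball as $K$, thus gives an inequality of Urysohn type: under~\eqref{range}, balls are the only maximizers of $W_{k,q}$ among the convex bodies of given mean width.
\end{remark}

\subsection{Counterexamples (Theorems~\ref{thm BM}~(II) and~\ref{thm nonuniqueness})}

For $a\in[0,\infty)^n$ let $Q(a)$ denote the box $\prod_{i=1}^n[-a_i/2,a_i/2]$. Then $Q(a)+Q(b)=Q(a+b)$.

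\begin{proof}[Proof of Theorem~\ref{thm BM}~(II)]
	Since $m\le k$ and $k+m\le n$, we may define
	\[
		\xi_1:=\operatorname{span}\{e_{m+1},\dots,e_{k+m}\},\qquad
		\xi_2:=\operatorname{span}\bigl(\{e_1,\dots,e_m\}\cup\{e_i:2m<i\le k+m\}\bigr).
	\]
	Both subspaces have dimension $k$. Let $\mu$ have unit masses at $\xi_1$ and $\xi_2$. For $|t|<1$ let $Q_t$ be the box whose first $m$ sides are $1+t$, whose next $m$ sides are $1-t$, and whose other sides are $1$. Then
	\begin{align*}
		W_q^\mu(Q_t)&=(1+t)^m(1-t)^{mq}+(1+t)^{mq}(1-t)^m\\
		&=2+m\bigl(m(q-1)^2-(q+1)\bigr)t^2+O(t^4).
	\end{align*}
	If \eqref{range} fails, then $W_q^\mu(Q_t)=W_q^\mu(Q_{-t})>W_q^\mu(Q_0)$ for small $t>0$. Since $Q_t+Q_{-t}=2Q_0$, inequality~\eqref{BM} is false for $Q_t$ and $Q_{-t}$.
\end{proof}

As $W_q(K,\xi)$ is continuous in $\xi$, the same two boxes violate~\eqref{BM} also for some measures with a smooth positive density.

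\begin{proof}[Proof of Theorem~\ref{thm nonuniqueness}]
	We first show that \eqref{BM} fails for large $q$. For a compact convex set $C$ let $\Pi(C)$ be the maximum of $\vol_k(C|\xi)$ over $\xi\in G(n,k)$. This number depends continuously on $C$, and it bounds the volume of every $k$-dimensional section of $C$. For $\eps\ge0$ put
	\[
		a_\eps:=(\underbrace{k,\dots,k}_{k-1},1,\eps,\eps,\dots,\eps),\qquad
		b_\eps:=(\underbrace{k,\dots,k}_{k-1},\eps,1,\eps,\dots,\eps),
	\]
	and $M_\eps:=Q((a_\eps+b_\eps)/2)$.

	The box $M_0$ spans $\real^{k+1}$. It has two pairs of opposite facets of volume $k^{k-1}/2$ and $k-1$ pairs of volume $k^{k-2}/4$. The restriction to $\real^{k+1}$ of the projection on any $\xi\in G(n,k)$ is a contraction that annihilates some unit vector $u\in\real^{k+1}$. Hence $\vol_k(M_0|\xi)\le\vol_k(M_0|u^\perp)$. Cauchy's projection formula and the Cauchy--Schwarz inequality give
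	\[
		\Pi(M_0)\le k^{k-1}\Bigl(\frac12+\frac{k-1}{16k^2}\Bigr)^{1/2}<k^{k-1}.
	\]
	Fix $\eps>0$ and $c$ with $\Pi(M_\eps)<c<k^{k-1}$. The box $Q(a_\eps)$ has a central section of volume $k^{k-1}$, so its sections have volume larger than $c$ on a nonempty open set of flats. Thus there are positive constants $C_1,C_2$, independent of $q$, with
	\[
		W_{k,q}(Q(b_\eps))=W_{k,q}(Q(a_\eps))\ge C_1c^q,\qquad W_{k,q}(M_\eps)\le C_2\,\Pi(M_\eps)^q.
	\]
	For all large $q$ we get $W_{k,q}(M_\eps)<W_{k,q}(Q(a_\eps))$. So \eqref{BM} fails, and
	\[
		\omega(a):=W_{k,q}(Q(a))^{1/N}
	\]
	is not concave on $(0,\infty)^n$.

	Fix such a $q\ge1$ and assume that different boxes $Q(a)$ have different intersection measures. We show that $\omega$ is then concave, which is a contradiction. By~\eqref{def F}, the measure $F_{k,q}(Q(a),\dotvar)$ is concentrated on $\{\pm e_1,\dots,\pm e_n\}$ and gives the same mass $\tau_i(a)>0$ to $e_i$ and to $-e_i$. Let $\tau(a):=(\tau_1(a),\dots,\tau_n(a))$. By~\eqref{variation},
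	\begin{equation}\label{box derivative}
		\frac{\mathrm d}{\mathrm dt}\,\omega(a+tl)^N\Big|_{t=0}=\sprod{\tau(a)}{l}\qquad\forall\,a,l\in(0,\infty)^n.
	\end{equation}
	Fix $a$ and consider $R(l):=\omega(l)/\sprod{\tau(a)}{l}$, which is positive, continuous and homogeneous of degree zero on $(0,\infty)^n$. Since $W_{k,q}(K)\le\Pi(K)^{q-1}\vol(K)$, the function $R$ tends to zero at the boundary of the simplex $\{l:\sum l_i=1\}$ in this cone. So $R$ attains its maximum at some $b\in(0,\infty)^n$.

	The derivative of $R(b+tl)$ vanishes at $t=0$ for each $l\in(0,\infty)^n$. By~\eqref{box derivative}, $\tau(b)$ is therefore a positive multiple of $\tau(a)$. As $\tau$ is homogeneous of degree $N-1>0$, we may rescale $b$ so that $\tau(b)=\tau(a)$. Our assumption now gives $b=a$. This means that
	\[
		\omega(l)\le R(a)\sprod{\tau(a)}{l}\qquad\forall\,l\in(0,\infty)^n,
	\]
	with equality at $l=a$. Since $a$ is arbitrary, $\omega$ is a minimum of linear functions, and hence it is concave.
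\end{proof}

\section{Covariograms and random variables associated to intersection integrals}\label{sect random}

Intersection integrals generate covariograms in the sense of~\cite{AB}, although in general they are not valuations. For $K\in\cK_0^n$ define
\[
	g_{K,q}^\mu(x):=W_q^\mu\bigl(K\cap(K+x)\bigr)\quad\text{if }x\in\intr DK,
\]
and $g_{K,q}^\mu(x):=0$ otherwise. The next statement is the counterpart, in every dimension, of the planar results \cite[Theorem~3.1~(IV) and Theorem~1.1]{AB}.

\begin{theorem}
	Assume \eqref{range}, let $\mu$ be a directional measure and let $K\in\cK_0^n$.
	\begin{enumerate}[(I)]
		\item The function $(g_{K,q}^\mu)^{1/N}$ is concave on $\intr DK$.
		\item If $K$ is centrally symmetric, then $K$ is determined by $g_{K,q}^\mu$, up to translations, within the class of all convex bodies.
	\end{enumerate}
\end{theorem}

\begin{proof}
	For $x,y\in\intr DK$ and $0<t<1$, the body $K\cap(K+(1-t)x+ty)$ contains $(1-t)(K\cap(K+x))+t(K\cap(K+y))$. So (I) follows from~\eqref{BM}.

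	Let $g_{L,q}^\mu=g_{K,q}^\mu$. Comparing the supports and the values at $o$, we find $DL=DK$ and $W_q^\mu(L)=W_q^\mu(K)$. Since $K$ is centrally symmetric, it is a translate of $\frac12DL$. As $W_q^\mu(-L)=W_q^\mu(L)$, equality holds in~\eqref{BM} for $L$ and $-L$. Hence $L$ is centrally symmetric, and so it too is a translate of $\frac12DL$.
\end{proof}

We turn to random flats. The intensity measure of a stationary Poisson process of $k$-flats has the form
\[
	\Theta=\int_{G(n,k)}\int_{\xi^\perp}\delta_{\xi+x}\dd x\dd\mu(\xi)
\]
for a directional measure $\mu$, and every directional measure arises in this way \cite[Section~4.4]{SW}.

\begin{proof}[Proof of Theorem~\ref{thm random}]
	By the formula for the Laplace functional of a Poisson process,
	\[
		\log\mathbb E\,e^{tS_K}=\int\bigl(e^{t\vol_k(K\cap\zeta)}-1\bigr)\dd\Theta(\zeta)=\sum_{j\ge1}\frac{t^j}{j!}\,W_j^\mu(K).
	\]
	Thus the $j$-th cumulant of $S_K$ is $W_j^\mu(K)$, and in particular $\operatorname{Var}S_K=W_2^\mu(K)$. For $q=2$ we have $N=n+k$, and \eqref{range} reads $m\le3$. The assertion follows from Theorem~\ref{thm BM}.
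\end{proof}

In the same way, the third cumulant of $S_K$ satisfies the Brunn--Minkowski inequality for all processes exactly when the flats are lines or hyperplanes. For each cumulant of higher order, and all $n$ and $k$, the inequality fails for some process.

\section{Open questions}\label{sect open}

\begin{enumerate}[(1)]
	\item Let $m\ge2$. Does $W_{k,q}$ satisfy \eqref{BM} for $0<q<q_-(m)$? It does so at both ends of this interval, by the Aleksandrov--Fenchel inequality and by Theorem~\ref{thm BM}. By Theorem~\ref{thm BM}~(II), a proof has to use some special property of the invariant measure.

	\item For $k\ge2$, how large can $q$ be if $F_{k,q}(K,\dotvar)$ is to determine $K$? The exponent $q=n+1$, for which $W_{k,q}$ is invariant under volume preserving affine maps, is of particular interest. The first undecided instance is $n=3$, $k=2$, $q=4$.

	\item Is there a stability version of Theorem~\ref{thm uniqueness}? When \eqref{range} is strict, the inequality $\Gamma_{d(q+1)}\ge\cosh$ used in Section~\ref{sect marginals} has a remainder of second order, which may be a starting point.
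\end{enumerate}

\end{document}
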